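\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FDR}{\mathrm{FDR}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\dv}{div}

\title{Testing Against a Shared Control with Wilcoxon p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks whether the Benjamini--Hochberg procedure controls the false discovery rate (FDR) when $K$ groups are compared with one control sample through the classical one-sided Wilcoxon--Mann--Whitney test. For groups of size one, the p-values are conformal and the answer is known to be positive. For larger groups, the coupling of ranks behind that result need not exist. We prove that the unmodified procedure nevertheless has FDR at most $\alpha$, for every $\alpha\le 1/3$ and all continuous data distributions, once the samples are large enough. It suffices that each sample have size polylogarithmic in $K/\alpha$ and in the total size. Alternatively, a control sample of size $C(K/\alpha)^4$ suffices, however small the groups may be. In one exceptional configuration under the global null, our bound exceeds $\alpha$ by a negligible amount. The proof shows that a larger null p-value makes the control sample stochastically larger. It combines an expansion of the law of the statistic given the controls with an isoperimetric inequality, which makes the ordering strict enough to absorb the errors of the expansion.
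\end{abstract}

{\small\textbf{\textit{Keywords---}} Rank tests, many-to-one comparisons, false discovery rate, positive dependence, conformal inference.}

\section{Introduction}

\subsection{Problem statement and motivation}

Consider a control sample $X=(X_1,\ldots,X_n)$ drawn from $P_0$, and $K$ groups $Y^k=(Y^k_1,\ldots,Y^k_{m_k})$ drawn from $P_1,\ldots,P_K$. All observations are independent and real-valued, and the distributions are continuous but otherwise unknown. (Breaking ties at random reduces general distributions to this case.) The null hypothesis $H_k$ states that $P_k$ is equal to, or stochastically smaller than, $P_0$. Designs of this kind arise in multi-arm trials and in screens that compare thousands of perturbations with one pool of untreated units.

The standard distribution-free test of $H_k$ is that of Wilcoxon, Mann and Whitney~\cite{wilcoxon,mann}:
\begin{equation}\label{eq:wilcoxon}
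W_k=\#\{(i,j):X_i>Y^k_j\},\qquad p_k=F_{n,m_k}(W_k),
\end{equation}
where $F_{n,m_k}$ is the exact distribution function of $W_k$ when $P_k=P_0$. The standard way to account for multiplicity is the Benjamini--Hochberg (BH) procedure~\cite{bh}. With $a=\alpha/K$, it finds the largest $R$ such that at least $R$ p-values are at most $Ra$, and it rejects those. Its false discovery rate (FDR) is the expected fraction of true nulls among the rejections.

Since the p-values share $X$, they are dependent, and the usual theory does not say whether these two standard tools can be combined. General results require dividing $\alpha$ by $\sum_{r\le K}1/r$~\cite{by}. This paper shows that no correction is needed, outside a range of small sample sizes.

\subsection{Preview of contributions}

Our starting point is an idea of Bates, Cand\`es, Lei, Romano and Sesia~\cite{bates}. If $m_k=1$, then~\eqref{eq:wilcoxon} is a conformal p-value. They proved FDR control in that case from two monotonicity properties: every p-value is monotone in the reference sample, and the reference sample is stochastically monotone in any null p-value. The first property holds for all $m_k$. The second is the difficulty, and Section~\ref{sec:negative} shows that their coupling of the ranks can already fail for samples of size four.

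Theorem~\ref{thm:order} recovers the second property in the form needed by the BH procedure, and Theorem~\ref{thm:fdr} deduces FDR control. The number of hypotheses may grow like the exponential of a small power of the sample sizes. Moreover, for any given $K$ and $\alpha$, our conditions exclude only finitely many pairs $(n,m_k)$.

These are finite-sample inequalities, and a normal approximation cannot deliver them. When the two samples have comparable sizes, the stochastic ordering we seek has strength $n^{-1/2}$, which is also the size of the approximation error. Section~\ref{sec:ideas} explains how to separate the two effects. The result is not complete for small samples: the constant in our main condition is not explicit, and we do not know whether a condition is needed at all.

\subsection{Related work}

Comparisons with a control go back to Dunnett~\cite{dunnett} and, for rank tests, to Steel~\cite{steel}, who both considered family-wise errors. Benjamini and Yekutieli~\cite{by} proved FDR control under positive regression dependence, which covers one-sided comparisons of normal means with a control. Distribution-free results for single test points appear in~\cite{bates,marandon}.

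The closest work is that of Lee, Dobriban and Tchetgen Tchetgen~\cite{lee}, who extended~\cite{bates} to groups by testing with a single order statistic of each group. Their guarantee holds at all sample sizes, but only for that statistic. Under a normal shift its Pitman efficiency is at most $2/\pi$, against $3/\pi$ for~\eqref{eq:wilcoxon}. For general two-sample p-values, the options they discuss are splitting the controls and the harmonic correction. Conditional calibration~\cite{fithian} offers another route, by modifying the BH procedure itself.

Recent results show that validity cannot be taken for granted. The BH procedure can exceed its level for two-sided Gaussian tests~\cite{dobriban} and for weighted conformal p-values~\cite{lim}. Li and Zhang~\cite{li} found its worst FDR when the p-values are independent given a shared variable, and they exhibited a failure for one-sided comparisons with a common control.

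Our tools are borrowed. From~\cite{bates} we take the monotonicity strategy, the separation of ranks from pooled order statistics, and the analysis of p-values conditional on the reference sample. We also use H\'ajek's projection~\cite{hajek}, the Fourier proof of local limit theorems~\cite{petrov}, Stein's integration by parts~\cite{stein}, sequential ranks~\cite{barndorff}, Efron's monotonicity theorem~\cite{efron}, and the isoperimetric inequality of Lov\'asz and Vempala~\cite{lovasz,lv}.

\section{Wilcoxon p-values with a shared control}

\subsection{Warm up: what the BH procedure needs}

Applying the distribution function of $P_0$ to all observations, we may assume that the controls are uniform on $[0,1]$. A Borel set $\cA$ is \emph{increasing} if $x\in\cA$ and $x'\ge x$ coordinatewise imply $x'\in\cA$. Let $R_k$ be the number of rejections when $p_k$ is replaced by zero. The following lemma is the telescoping argument of~\cite{by}; see also~\cite{blanchard}.

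\begin{lemma}\label{lem:bh}
For a true null $k$, define
\[
\Delta_{k,r}=\P[R_k\le r\mid p_k\le (r+1)a]-\P[R_k\le r\mid p_k\le ra],
\]
where $Y^k$ is replaced by a sample from $P_0$. If $\P[p_k\le a]>0$ after this replacement, then
\[
\FDR\le a\sum_{k\ \mathrm{null}}\Big(1-\sum_{r=1}^{K-1}\Delta_{k,r}\Big).
\]
\end{lemma}

Raising a control observation can only raise the p-values. Hence, given the groups other than $k$, the event $\{R_k\le r\}$ is an increasing set of control samples. The problem thus reduces to a question about two samples: does relaxing the constraint on a null p-value make $X$ stochastically larger?

\subsection{A negative result: the ranks cannot always be coupled}\label{sec:negative}

For one group of size $m=1$, the argument of~\cite{bates} fixes the pooled order statistics and observes that the ranks of the controls increase with $W$. This does not extend to larger groups.

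\begin{prop}\label{prop:negative}
Let $n=m=4$ and $P_1=P_0$. The sorted ranks of the controls given $W=8$ do not stochastically dominate those given $W=7$.
\end{prop}

The example is an instance of the failure of the normalized matching property for partitions in a box; see~\cite{west} for background. It does not contradict FDR control, because Lemma~\ref{lem:bh} conditions on events of the form $\{W\le u\}$. It does show that a proof must use this extra averaging.

\subsection{A positive result: the BH procedure controls the FDR}

Write $N=n+m$, $d=\min\{n,m\}$ and $L=\log(N/a)$. We consider two conditions on $(n,m)$:
\[
\text{(A)}\quad d\ge L^{C_0},\qquad\qquad \text{(B)}\quad \max\{n,m\}\ge 200\,d^7/a^3 .
\]
Here $C_0$ is a sufficiently large absolute constant, fixed in the proofs.

\begin{thm}[Ordering of the control sample]\label{thm:order}
Let $p$ be the Wilcoxon p-value of two uniform samples of sizes $n$ and $m$. Let $r\ge1$ be an integer with $(r+1)a\le2/3$, and let $\cA\subseteq[0,1]^n$ be increasing. Under \textup{(A)},
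\[
\P[X\in\cA\mid p\le ra]\le\P[X\in\cA\mid p\le(r+1)a]+\exp(-L^{5/4}).
\]
Under \textup{(B)}, the same holds without the last term. In both cases, $\P[p\le a]>0$ and $\P[p\le 2a]>a$.
\end{thm}

\begin{thm}[FDR control]\label{thm:fdr}
Let $\alpha\le1/3$ and $a=\alpha/K$, and suppose that $(n,m_k)$ satisfies \textup{(A)} or \textup{(B)} for every true null $k$. Let $\pi_0$ be the proportion of true nulls. Then the BH procedure applied to~\eqref{eq:wilcoxon} satisfies
\begin{equation}\label{eq:general}
\FDR\le\pi_0\alpha\,\{1+(nK)^{-100}\}.
\end{equation}
Furthermore, $\FDR\le\alpha$ in each of the following cases:
\begin{enumerate}
\item[(i)] at least one null hypothesis is false;
\item[(ii)] $m_k\le n$ for all $k$;
\item[(iii)] $m_k>n$ for all $k$.
\end{enumerate}
\end{thm}

Nothing is assumed about the sizes or the distributions of the non-null groups. The only case left to~\eqref{eq:general} is the global null with group sizes on both sides of $n$. In particular, $\FDR\le\alpha$ whenever the groups have equal sizes.

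\begin{cor}\label{cor:finite}
There is an absolute constant $C$ such that the conclusions of Theorem~\ref{thm:fdr} hold whenever $\alpha\le1/3$ and $n+m_k\ge C(K/\alpha)^4$ for every true null $k$.
\end{cor}

\section{The control sample given a Wilcoxon statistic}\label{sec:ideas}

This section states the steps leading to Theorem~\ref{thm:order}. Both samples are uniform, $F=F_{n,m}$, and $u_r=\max\{u:F(u)\le ra\}$, so that $\{p\le ra\}=\{W\le u_r\}$.

\subsection{A generic source of strict monotonicity}

For $\ell>0$, let $\sigma_\eta$ be the map of $(0,\ell)^D$ that adds $\eta$ to each $\log\{x_i/(\ell-x_i)\}$. The next lemma says that this upward shift changes the probability of every increasing set by a definite amount.

\begin{lemma}\label{lem:iso}
Let $\pi$ have a log-concave density whose support is a convex body in $[0,\ell]^D$. For every increasing set $B$ and every $\eta>0$,
\begin{equation}\label{eq:iso-set}
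\pi(\sigma_\eta^{-1}B\setminus B)\ge\eta\,\pi(B)\,\{1-\pi(\sigma_\eta^{-1}B)\}.
\end{equation}
For every smooth increasing $f$, with $x,x'$ independent draws from $\pi$,
\begin{equation}\label{eq:iso-fun}
\E\sum_{i}\frac{x_i(\ell-x_i)}{\ell}\,\frac{\partial f}{\partial x_i}(x)\ge\frac12\,\E|f(x)-f(x')|.
\end{equation}
\end{lemma}

\subsection{Two large samples}

Assume (A). For $x\in[0,1]^n$, put $\xi_i=\sqrt{12}(x_i-1/2)$ and
\[
s=\frac{1}{\sqrt n}\sum_i\xi_i,\qquad q=\frac1{\sqrt n}\sum_i(\xi_i^2-1).
\]
Define also
\[
\rho=\sqrt{m/n},\quad b=\sqrt{1+\rho^2},\quad h=\frac{\sqrt{12}}{n\sqrt m},\quad w(u)=h\Big(u-\frac{mn}2\Big),\quad z=w-\rho s.
\]
Below, $C$ and $c$ are positive absolute constants that do not depend on $C_0$ and may change between occurrences. We write $x\lesssim y$ for $|x|\le L^Cy$, and $\tau$ for any quantity of absolute value at most $\exp(-cL^{3/2})$. Terms $o(1)$ vanish uniformly as $C_0\to\infty$, and $\phi$ is the standard normal density.

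Given the controls, $W$ is a sum of $m$ independent variables. We need its law with a relative error of order $1/n$, even when $m$ is much smaller than $n$.

\begin{prop}[Conditional law of the statistic]\label{prop:local}
There is a set $\cG$ with $\P[X\notin\cG]\le e^{-L^2}$ such that, if $x\in\cG$, $w=w(u)$, $|w|\le bL^{3/4}$ and $|z|\le L$, then
\begin{equation}\label{eq:local}
\P[W=u\mid X=x]=h\,\phi(z)\Big\{c_u-\frac{q(z^2-1)}{2\sqrt n}+\frac1n\sum_ig_u(\xi_i)+O\Big(\frac{L^C}{n}\Big)\Big\}.
\end{equation}
Here $c_u=1+o(1)$ and $g_u$ do not depend on $x$. The function $g_u$ has mean zero on $[-\sqrt3,\sqrt3]$ and Lipschitz constant $\lesssim m^{-1/2}$, and it vanishes if $m\ge n$. The expression in braces is $1+o(1)$.
\end{prop}

By Bayes' rule, the law of $X$ given $W=u$ is thus close to the log-concave law $\pi_w$ with density $\phi(z)/\Omega(w)$, where $\Omega(w)=\E\,\phi(w-\rho s)$. For an increasing set $\cA$, let
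\[
\mu(u)=\P[X\in\cA\mid W=u],\qquad \nu(u)=\P[X\in\cA\mid W\le u],
\]
\[
A(w)=\pi_w(\cA),\qquad J(w)=A(w)\{1-A(w)\},\qquad \kappa=\frac{\rho}{b^2\sqrt n}.
\]
The term involving $q$ in~\eqref{eq:local} is too large to be treated as a remainder. However, integration by parts bounds its effect on an increasing set by a small multiple of the derivative $A'$.

\begin{prop}[Comparison with the log-concave model]\label{prop:compare}
For $|w|,|w'|\le bL^{3/4}$:
\begin{enumerate}
\item[(a)] $A'(w)\ge\kappa J(w)-\tau$;
\item[(b)] $A'(w')\le2A'(w)+\tau$ if $|w-w'|\le L^{-2}$;
\item[(c)] if $w=w(u)$, then $\P[W=u]=(1+o(1))h\Omega(w)$ and
\[
|\mu(u)-A(w)|\le L^C\{d^{-1/2}A'(w)+n^{-1}J(w)\}+\tau .
\]
\end{enumerate}
\end{prop}

Averaging over the values of $W$ below $u$ then lets the gain in (a) dominate the error in (c).

\begin{prop}[One step of the statistic]\label{prop:step}
If $a<F(u+1)\le2/3$, then
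\[
\nu(u+1)-\nu(u)\ge e^{-CL}J(w(u+1))-\tau .
\]
Moreover, $F(u_1)>a/2$ and $u_2>u_1$.
\end{prop}

\subsection{One dominant sample}

Under (B), the smaller sample may be too small for an expansion. Instead, we generate the ranks monotonically from $d$ independent uniform variables whose sum nearly determines $W$. Let $\Psi_d$ be the distribution function of such a sum, and let $Q_t$ be the uniform law on $\{x\in[0,1]^d:\sum_ix_i\le t\}$.

Efron's theorem~\cite{efron} states that, for independent variables with log-concave densities, the conditional expectation of a bounded increasing function given their sum is increasing in the sum. Hence $Q_t$ is stochastically increasing in $t$. We need a quantitative version.

\begin{prop}[A strict form of Efron's theorem]\label{prop:efron}
For every increasing set $B\subseteq[0,1]^d$ and almost every $t\in(0,d)$,
\[
\frac{\mathrm d}{\mathrm dt}Q_t(B)\ge\frac{t\{1-\Psi_d(t)\}}{2d^5}\,Q_t(B)\{1-Q_t(B)\}.
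\]
\end{prop}

\section{Discussion}

This paper has shown that one-sided Wilcoxon tests sharing a control sample can be passed to the BH procedure without any change, under mild conditions on the sample sizes. Under the global null, the same result gives the validity of Simes' test. A two-sided analysis follows by testing each direction at level $\alpha/2$, because the false discovery proportion of a union is at most the sum of the two proportions.

The main question left open concerns small samples. We expect that neither (A) nor (B) is necessary. It would suffice to prove that the uniform law on partitions of size at most $u$ in an $n\times m$ box is stochastically increasing in $u$; Proposition~\ref{prop:negative} shows that this is false for partitions of size exactly $u$. We have also not studied mid-rank versions of the test, or procedures that estimate the proportion of nulls.

\appendix

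\section{Technical proofs}

\subsection{Preliminary results}

\begin{proof}[Proof of Lemma~\ref{lem:bh}]
Hypothesis $k$ is rejected if and only if $p_k\le aR_k$, and then $R=R_k$. Hence
\[
\FDR=\sum_{k\ \mathrm{null}}\E\big[\I\{p_k\le aR_k\}/R_k\big].
\]
A null sample $Y^k$ can be coupled below a sample from $P_0$. Replacing it by the latter lowers $p_k$ and leaves $R_k$ unchanged. Since $\P[p_k\le ra]\le ra$, the $k$-th term is at most $a\sum_{r=1}^K\P[R_k=r\mid p_k\le ra]$. Summation by parts shows that this sum equals $1-\sum_{r<K}\Delta_{k,r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
Count the treated observations below each control, from the largest control down. The resulting vector is uniform on the partitions in a $4\times4$ box, its sum is $W$, and it orders the configurations in the same way as the sorted ranks. There are seven such partitions of $7$ and eight of $8$. Only $(4,1,1,1)$ among the former, and only $(4,2,1,1)$ among the latter, lie above $(4,1,1,1)$. This increasing set therefore has conditional probabilities $1/7$ and $1/8$.
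\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
For $x,y$ in a convex body $\cK$, let $x^*,x,y,y^*$ lie in this order on the chord of $\cK$ through them, with $x^*,y^*$ its endpoints. The cross-ratio distance is defined by
\[
1+d_\cK(x,y)=\frac{|y-x^*|\,|y^*-x|}{|x-x^*|\,|y^*-y|}.
\]
We use the following theorem of~\cite{lv}, proved for uniform laws in~\cite{lovasz}. If $\pi$ is log-concave with support $\cK$, and $S_1,S_2,S_3$ is a measurable partition of $\cK$, then $\pi(S_3)\ge d_\cK(S_1,S_2)\pi(S_1)\pi(S_2)$.

Within the interior of $\cK$, take $S_1=B$ and let $S_2$ be the complement of $\sigma_\eta^{-1}B$. If $x\in S_2$ and $y\in S_1$, then $y_i>(\sigma_\eta x)_i$ for some $i$, since $B$ is increasing. Projecting the chord on that coordinate gives
\[
1+d_\cK(x,y)\ge\frac{y_i(\ell-x_i)}{x_i(\ell-y_i)}\ge e^\eta\ge1+\eta .
\]
This proves~\eqref{eq:iso-set}. Apply it to $B=\{f>t\}$, integrate over $t$, divide by $\eta$ and let $\eta\downarrow0$. The left side tends to that of~\eqref{eq:iso-fun}. The right side tends to $\int\pi(f>t)\pi(f\le t)\,\mathrm dt=\frac12\E|f(x)-f(x')|$.
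\end{proof}

We will also use that the indicator of an increasing set is an $L^1$ limit of smooth increasing functions with values in $[0,1]$. To see this, extend it to the whole space by clipping the coordinates, and then mollify.

\subsection{Conditional law of the statistic}

Assume (A) until the end of Section~\ref{app:step}. Since $L\ge\log6$, condition (A) gives $L\ge\log d\ge C_0/2$, so $L$ is large. Each of $N$, $1/a$, $b$, $1/\rho$ and $1/h$ is at most $e^{2L}$. Thus $\tau$ absorbs any fixed power of these quantities, and any fixed power of $L$ is $o(d^{c})$.

Let $\hat F$ be the empirical distribution function of $x$, and let $\bar x$ be its mean. For uniform $Y$, put $Z=\sqrt{12}\{1-\hat F(Y)-\bar x\}$. This variable is centered and lies in an interval of length $\sqrt{12}$. Given $X=x$,
\[
w(W)=\rho s+S,\qquad S=m^{-1/2}(Z_1+\cdots+Z_m),
\]
where the $Z_j$ are independent copies of $Z$. Hoeffding's lemma gives, for $t>0$,
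\begin{equation}\label{eq:hoeffding}
\P[\pm S\ge t\mid X]\le e^{-t^2/6},\qquad \P[\pm s\ge t]\le e^{-t^2/6},\qquad \P[\pm w(W)\ge bt]\le e^{-t^2/6}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Step 1: the typical set.} Let $D_j=\P[n\{1-\hat F(Y)\}=j]$ for $0\le j\le n$; these are the spacings of $x$. Let $\cG$ be the set on which
\[
\sup_y|\hat F(y)-y|\le\frac L{\sqrt n},\qquad \sup_\theta\Big|\sum_{j=0}^n\Big(D_j-\frac1{n+1}\Big)e^{\mathrm ij\theta}\Big|\le\frac1{10}.
\]
The first inequality fails with probability at most $2e^{-2L^2}$~\cite{massart}. For the second, write the spacings as normalized independent exponentials. The sum is $2n$-Lipschitz in $\theta$, so Bernstein's inequality on a grid of $Cn$ points bounds the failure probability by $Cne^{-cn}$. Hence $\P[X\notin\cG]\le e^{-L^2}$.

From now on $x\in\cG$, so that $|s|,|q|\le CL$. Call $n^{-1}\sum_ig(\xi_i)$ a \emph{linear term} if $g$ does not depend on $x$, has mean zero, and has Lipschitz constant $\lesssim m^{-1/2}$. Integrating by parts against $\hat F(y)-y$ shows that a linear term is $\lesssim(mn)^{-1/2}$.

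\emph{Step 2: the cumulant function.} Write $Z=Z_0+\varepsilon(Y)$, where $Z_0=\sqrt{12}(1/2-Y)$ and
\[
\varepsilon(y)=\frac{\sqrt{12}}n\sum_i\big(y-\I\{x_i\le y\}-x_i+\tfrac12\big).
\]
Each summand has mean zero in $x_i$ and in $y$, and $|\varepsilon|\le CL/\sqrt n$. Direct integration gives $\E[\varepsilon Z_0]=-q/(2\sqrt n)$. For small complex $\zeta$,
\[
\log\E e^{\zeta Z}=\log\E e^{\zeta Z_0}+\zeta\,\frac{\E[\varepsilon(e^{\zeta Z_0}-1)]}{\E e^{\zeta Z_0}}+O\Big(\frac{|\zeta|^2L^2}n\Big).
\]
Moreover, $(e^{\zeta Z_0}-1)/\E e^{\zeta Z_0}=\zeta Z_0+\zeta^2k(\zeta,Y)$, with $k$ bounded and analytic in $\zeta$. Taking $\zeta=t/\sqrt m$ with $|t|\le CL$, we obtain
\begin{equation}\label{eq:cumulant}
\E e^{tS}=\exp\Big\{\frac{t^2}2+\chi(t)-\frac{qt^2}{2\sqrt n}+\lambda_t+O\Big(\frac{L^C}n\Big)\Big\}.
\end{equation}
Here $\chi(t)=m\log\E e^{tZ_0/\sqrt m}-t^2/2$ does not depend on $x$. Since $Z_0$ is symmetric with variance one, $\chi,\chi',\chi''\lesssim1/m$. The quantity $\lambda_t=t^3m^{-1/2}\E[\varepsilon\,k(t/\sqrt m,Y)]$ and its derivative in $t$ are linear terms.

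\emph{Step 3: inversion.} The event $W=u$ is the event $S=z$, and $S-z\in h\mathbb Z$. With $t=z+\mathrm iy$,
\[
\P[W=u\mid X=x]=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\E e^{t(S-z)}\,\mathrm dy.
\]
The integrand has modulus at most $2e^{-z^2/2}|\varphi(y/\sqrt m)|^m$, where $\varphi$ is the characteristic function of $Z$ after tilting by $e^{zZ/\sqrt m}$. This tilt changes probabilities by a factor $1+o(1)$. Put $\theta=hy\in[-\pi,\pi]$.

If $(n+1)|\theta|\ge10$, the second property of $\cG$ gives $|\varphi(y/\sqrt m)|\le\pi/10+1/10+o(1)\le1/2$. Otherwise $|y|/\sqrt m<3$. Two independent tilted copies of $Z$ differ by an amount in $[1/2,1]$ with probability at least $c$, because $Z=Z_0+o(1)$. In this case, therefore, $1-|\varphi(y/\sqrt m)|^2\ge cy^2/m$. It follows that the range $|y|>L$ contributes at most $2e^{-z^2/2-cL^2}=h\phi(z)\tau$.

Since $t^2/2-tz=-z^2/2-y^2/2$, equation~\eqref{eq:cumulant} shows that the remaining range contributes
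\begin{equation}\label{eq:inversion}
h\phi(z)\int_{|y|\le L}\exp\Big\{\chi(t)-\frac{qt^2}{2\sqrt n}+\lambda_t+O\Big(\frac{L^C}n\Big)\Big\}\phi(y)\,\mathrm dy.
\end{equation}
If $m\ge n$, then $\chi(t),\lambda_t\lesssim1/n$. As $\int t^2\phi(y)\,\mathrm dy=z^2-1$, we obtain~\eqref{eq:local} with $c_u=1$ and $g_u=0$.

\emph{Step 4: the case $m<n$.} Now $\rho<1$ and $t=t_0-\rho s$, where $t_0=w+\mathrm iy$ does not depend on $x$. Using $\rho^2/m=\rho/\sqrt{mn}=1/n$, Taylor's formula gives, up to errors $\lesssim1/n$,
\[
\chi(t)\approx\chi(t_0)-\rho s\chi'(t_0),\qquad \lambda_t\approx\lambda_{t_0},\qquad (e^{\chi(t_0)}-1)\frac{qt^2}{\sqrt n}\approx(e^{\chi(t_0)}-1)\frac{qt_0^2}{\sqrt n}.
\]
The quantities $\rho s\chi'(t_0)$, $\lambda_{t_0}$ and $(e^{\chi(t_0)}-1)qt_0^2/\sqrt n$ are all linear terms. Hence the exponential in~\eqref{eq:inversion} equals
\[
e^{\chi(t_0)}-\frac{qt^2}{2\sqrt n}+(\text{a linear term})+O(L^C/n).
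\]
Integrating over $y$ and taking real parts gives~\eqref{eq:local}, with $c_u=\int_{|y|\le L}e^{\chi(t_0)}\phi(y)\,\mathrm dy=1+o(1)$.
\end{proof}

\subsection{Comparison with the log-concave model}

We first record some bounds on $\Omega$. The density $\psi$ of $s$ is symmetric and log-concave, and
\begin{equation}\label{eq:density}
\psi(y)\ge c\,e^{-Cy^2}\qquad(|y|\le L).
\end{equation}
Indeed, tilt the controls by $e^{\theta s}$ with $\theta=2|y|+4$. The tilted mean of $s$ lies in $[\theta/2,\theta]$ and its variance is at most $2$. By Chebyshev's inequality, some interval of length $4$ to the right of $|y|$ has untilted probability at least $\frac12e^{-\theta(\theta+2)}$. Unimodality gives~\eqref{eq:density}.

Integrating over $|s-w\rho/b^2|\le1/b$, we find
\begin{equation}\label{eq:omega}
(c/b)\,e^{-Cw^2/b^2}\le\Omega(w)\le1\qquad(|w|\le2bL^{3/4}).
\end{equation}
As a convolution of log-concave functions, $\Omega$ is log-concave. Thus~\eqref{eq:omega} implies
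\begin{equation}\label{eq:omega-slope}
|(\log\Omega)'(w)|\le CL^{3/4}/b\qquad(|w|\le bL^{3/4}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We first replace the indicator of $\cA$ by a smooth increasing $f$ with values in $[0,1]$, and define $A$ and $\mu$ accordingly. Expectations are under $\pi_w$, and derivatives are taken with respect to $\xi$. Put
\[
v(\xi)=\frac{3-\xi^2}2,\qquad \bar f=f-A(w),\qquad V=\E|\bar f|,\qquad I=I(w)=\E\sum_iv(\xi_i)\,\partial_if .
\]
Since $v(\xi_i)\partial_i=\sqrt3\,x_i(1-x_i)\,\partial/\partial x_i$, Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:poincare}
I\ge\frac{\sqrt3}2\,V .
\end{equation}

\emph{Step 1: negligible terms.} Let $\tilde q=n^{-1/2}\sum_i\xi_iv(\xi_i)$, and let $\mathcal H$ be the set where $|s|,|q|,|\tilde q|,|z|\le L$. For any polynomial $\Pi$ in these four quantities, with bounded degree and with coefficients at most $e^{CL}$,
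\begin{equation}\label{eq:negligible}
\E\Big[\I_{\mathcal H^c}\,|\Pi|\,\Big(1+\sum_i\partial_if\Big)\Big]=\tau .
\end{equation}
To see this, recall that $1/\Omega(w)\le e^{CL^{3/2}}$, and that $\partial_if$ integrates to at most one along each line in direction $i$. Where $|z|>L$, we have $|\Pi|\phi(z)\le e^{-cL^2}$. If one of $|s|,|q|,|\tilde q|$ exceeds $L$, then the same sum without its $i$-th term exceeds $L-1$. By Hoeffding's inequality, this has uniform probability at most $e^{-cL^2}$. We use~\eqref{eq:negligible} below whenever a bound is stated only on $\mathcal H$.

If $\mathsf F$ is a Lipschitz vector field whose $i$-th component vanishes at $\xi_i=\pm\sqrt3$, integration by parts gives, for smooth $G$,
\begin{equation}\label{eq:ibp}
\E[\mathsf F\cdot\nabla G]+\E\Big[G\Big(\dv\mathsf F+\frac{\rho z}{\sqrt n}\sum_i\mathsf F_i\Big)\Big]=0 .
\end{equation}
We apply this to three fields. Write $\Sigma=\sum_iv(\xi_i)=n-\sqrt n\,q/2$.

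\emph{Step 2: a field that preserves $s$.} Let $v_2(\xi)=\frac23\xi v(\xi)$, so that $v'=-\xi$ and $v_2'=1-\xi^2$. Take
\[
\mathsf F_i=\frac{\Sigma}{n}\,v_2(\xi_i)-\frac{\sum_jv_2(\xi_j)}{n}\,v(\xi_i).
\]
Then $\sum_i\mathsf F_i=0$ and $|\mathsf F_i|\le Cv(\xi_i)$. On $\mathcal H$,
\[
\dv\mathsf F=-\sqrt n\,q+\tfrac12q^2+\tfrac23\tilde qs+O(1)=-\sqrt n\,q+O(L^2).
\]
Let $P$ be a fixed polynomial in $(s,z)$. Since $\mathsf F\cdot\nabla P=0$, equation~\eqref{eq:ibp} with $G=\bar fP$, together with~\eqref{eq:poincare}, gives
\begin{equation}\label{eq:q}
\E[\bar fPq]\lesssim I/\sqrt n+\tau .
\end{equation}

\emph{Step 3: a field that increases $s$.} Take $\mathsf F_i=n\,v(\xi_i)/\max\{\Sigma,n/2\}$. On $\mathcal H$, we have $\sum_i\mathsf F_i=n$ and
\[
\dv\mathsf F=-\frac{n^{3/2}s}{\Sigma}+\frac{n^{3/2}\tilde q}{\Sigma^2}=-\sqrt n\,s-\frac{sq}2+O\Big(\frac{L^3}{\sqrt n}\Big).
\]
For $G=\bar f$ and for $G=\bar fqz$, equation~\eqref{eq:ibp} therefore reads
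\begin{equation}\label{eq:normal}
\E[\mathsf F\cdot\nabla G]=\sqrt n\,\E[G(s-\rho z)]+\tfrac12\E[Gsq]+O(L^3/\sqrt n)\,\E|G|+\tau .
\end{equation}
Differentiating under the integral gives $A'(w)=-\E[\bar fz]=\rho\,\E[\bar fs]$. With $G=\bar f$, the left side of~\eqref{eq:normal} is $(1+o(1))I+\tau$. The first term on the right is $\sqrt n(\rho+1/\rho)A'(w)$, and the others are $o(1)I+\tau$ by~\eqref{eq:poincare} and~\eqref{eq:q}. Hence
\begin{equation}\label{eq:derivative}
A'(w)=(1+o(1))\,\kappa I(w)+\tau .
\end{equation}
By~\eqref{eq:poincare}, $A'(w)\ge\kappa V/2-\tau$, which is (a) for indicators, since then $V=2J$. If $|w-w'|\le L^{-2}$, the densities of $\pi_w$ and $\pi_{w'}$ have ratio $1+o(1)$ on $\mathcal H$, by~\eqref{eq:omega-slope}. Thus $I(w')=(1+o(1))I(w)+\tau$, and (b) follows from~\eqref{eq:derivative}.

Now take $G=\bar fqz$. On $\mathcal H$, we have $\mathsf F\cdot\nabla q=O(L)$ and $\mathsf F\cdot\nabla z=-\rho\sqrt n$. So~\eqref{eq:normal} gives
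\[
\rho\sqrt n\,\E[\bar fq(z^2-1)]=\sqrt n\,\E[\bar fqzs]+O(L^CI)+\tau\lesssim I+\tau ,
\]
where the last step uses~\eqref{eq:q}. Use this bound if $\rho\ge1$, and use~\eqref{eq:q} directly if $\rho<1$. In both cases,
\begin{equation}\label{eq:q-final}
\E[\bar fq(z^2-1)]/\sqrt n\lesssim I/(bn)+\tau .
\end{equation}

\emph{Step 4: the linear term.} Suppose $m<n$, and take $\mathsf F_i=-\int_{-\sqrt3}^{\xi_i}g_u$. This vanishes at both endpoints, and $\mathsf F_i\lesssim v(\xi_i)/\sqrt m$. With $G=\bar f$, equation~\eqref{eq:ibp} gives
\begin{equation}\label{eq:linear}
\E\Big[\bar f\,\frac1n\sum_ig_u(\xi_i)\Big]\lesssim\frac I{n\sqrt m}+\frac{\rho V}{\sqrt{mn}}+\tau=\frac I{n\sqrt m}+\frac Vn+\tau .
\end{equation}

\emph{Step 5: conclusion.} Controls with $x\notin\cG$ or $|z|>L$ contribute at most $e^{-cL^2}$ to $\P[W=u]$, by~\eqref{eq:hoeffding}. This is $h\Omega(w)\tau$, and such controls also have $\pi_w$-probability $\tau$. Integrating~\eqref{eq:local} therefore gives $\P[W=u]=(1+o(1))h\Omega(w)$. Integrating it against $\bar f$, and using $\E\bar f=0$,~\eqref{eq:q-final} and~\eqref{eq:linear}, gives
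\[
\mu(u)-A(w)\lesssim I/(bn)+V/n+\tau .
\]
Since $1/(bn\kappa)=\sqrt{1/n+1/m}$, equation~\eqref{eq:derivative} turns this into (c), with $V$ in place of $J$.

The final inequalities involve only $A$, $A'$, $V$ and $\mu$. These are continuous under $L^1$ convergence of $f$, so the inequalities pass to the indicator of $\cA$.
\end{proof}

\subsection{Ordering under condition (A)}\label{app:step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $w=w(u+1)$ and $\eta=L^{-2}$. By~\eqref{eq:hoeffding}, $F(0)\le a$ and $-Cb\sqrt L\le w\le3b$. By Proposition~\ref{prop:compare}(c) and~\eqref{eq:omega-slope}, the atoms of $w(W)$ in $[w-3b\eta,w]$ have equal masses up to a factor $1+o(1)$. Their number is large, because $h=o(\eta)$. This has three consequences.

First, $F(u+1)\le2F(u)$. Taking $u=u_1$ shows that $F(u_1)>a/2$ and $u_2>u_1$. Second, given $W\le u$, the event $w(W)<-bL^{3/4}$ has probability $\tau$, by~\eqref{eq:hoeffding}. Third, given $W\le u$, the event $-bL^{3/4}\le w(W)\le w-b\eta$ has probability at least $1/2$.

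Fix $u'\le u$ with $w'=w(u')\ge-bL^{3/4}$, and put $D=A(w)-A(w')$. By Proposition~\ref{prop:compare}(a), $A$ is increasing up to an error $\tau$. In particular, $J(w')\le J(w)+D+\tau$. By (b), we have $A'(w')\le2A'(w)+\tau$ if $w-w'\le\eta$, and $A'(w')\le2D/\eta+\tau$ otherwise. Applying (c) at $u+1$ and at $u'$ therefore gives
\begin{equation}\label{eq:pair}
\mu(u+1)-\mu(u')\ge\frac D2-L^C\Big\{\frac{A'(w)}{\sqrt d}+\frac{J(w)}n\Big\}-\tau .
\end{equation}

Suppose in addition that $w'\le w-b\eta$. Then (b) gives $D\ge\eta A'(w)/2-\tau$. Integrating (a) over $[w-b\eta,w]$ gives $D\ge\kappa b\eta\{J(w)-D\}-\tau$, and $\kappa b\eta\le1$. Together these yield
\[
D\ge\frac\eta4\{A'(w)+\kappa bJ(w)\}-\tau .
\]
Now average~\eqref{eq:pair} over the law of $W$ given $W\le u$:
\[
\mu(u+1)-\nu(u)\ge\Big(\frac\eta{16}-\frac{L^C}{\sqrt d}\Big)A'(w)+\Big(\frac{\eta\kappa b}{16}-\frac{L^C}n\Big)J(w)-\tau .
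\]
We have $\kappa b=\sqrt{mn/N}/n\ge\sqrt{d/2}/n$. For $C_0$ large, the first coefficient is thus positive and the second is at least $e^{-CL}$. Finally,
\[
\nu(u+1)-\nu(u)=\frac{\P[W=u+1]}{F(u+1)}\{\mu(u+1)-\nu(u)\},
\]
and the ratio lies in $[e^{-CL},1]$ by Proposition~\ref{prop:compare}(c) and~\eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order} under \textup{(A)}]
Sum Proposition~\ref{prop:step} over the at most $mn$ steps from $u_r$ to $u_{r+1}$. The total error is $\tau\le\exp(-L^{5/4})$. Also, $F(u_2)\ge F(u_1+1)>a$.
\end{proof}

Keeping the gain from the last step, we also obtain
\begin{equation}\label{eq:strict}
\nu(u_{r+1})-\nu(u_r)\ge e^{-CL}J(w(u_{r+1}))-\tau\qquad\text{whenever }u_{r+1}>u_r .
\end{equation}

\subsection{Ordering under condition (B)}

\begin{proof}[Proof of Proposition~\ref{prop:efron}]
If $d=1$, a direct computation gives the derivative $\{1-Q_t(B)\}/t$ wherever $Q_t(B)>0$, which suffices. Let $d\ge2$ and $\ell=\min\{1,t\}$. By the Brunn--Minkowski inequality, $\Psi_j^{1/j}$ is concave on $[0,\infty)$ for every $j$.

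Under $Q_t$, the first coordinate has density $g_t(x)=\Psi_{d-1}(t-x)/\Psi_d(t)$ on $[0,\ell]$. Let $G_t$ be its distribution function. The density is decreasing, so $G_t(x)\ge xg_t(x)$. Its $(d-1)$-th root is concave, so $1-G_t(x)\ge(\ell-x)g_t(x)/d$. Hence
\begin{equation}\label{eq:tails}
\min\{G_t(x),1-G_t(x)\}\ge g_t(x)\,\frac{x(\ell-x)}{\ell d}.
\end{equation}

Next, $\partial_t\log g_t(x)$ is increasing in $x$, because $\Psi_{d-1}$ is log-concave. Therefore $-\partial_tG_t(x)$, regarded as a function of $\omega=G_t(x)$, is concave on $[0,1]$ and vanishes at both ends. If $\Gamma$ denotes its maximum, then it is at least $\Gamma\min\{\omega,1-\omega\}$. Let $T$ be a sum of $d$ independent uniform variables. By symmetry of the coordinates,
\[
\Gamma\ge\int_0^\ell-\partial_tG_t(x)\,\mathrm dx=\frac1d\,\frac{\mathrm d}{\mathrm dt}\E[T\mid T\le t]=\frac1d\,\frac{\Psi_d'(t)}{\Psi_d(t)}\int_0^t\frac{\Psi_d(y)}{\Psi_d(t)}\,\mathrm dy\ge\frac{t\{1-\Psi_d(t)\}}{d^2(d+1)}.
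\]
The last step uses $\Psi_d(y)\ge(y/t)^d\Psi_d(t)$, and also $(\log\Psi_d)'(t)\ge-\log\Psi_d(t)/(d-t)$.

Couple the first coordinates by $x(t)=G_t^{-1}(\omega)$, with $\omega$ uniform. By~\eqref{eq:tails},
\[
\dot x(t)=\frac{-\partial_tG_t(x)}{g_t(x)}\ge\frac\Gamma d\cdot\frac{x(\ell-x)}\ell .
\]
The variable $t-x(t)$ has density proportional to $\Psi_{d-1}$ on $[t-1,t]$, so it is also increasing in $t$ under this coupling.

For smooth increasing $f$, let $f_*(x,y)$ be the mean of $f(x,x_2,\ldots,x_d)$ given $x_2+\cdots+x_d\le y$. It is increasing in $x$, and it is increasing in $y$ by Efron's theorem. Since $Q_t(f)=\E f_*(x(t),t-x(t))$, we may discard the increase in the second argument. Fatou's lemma then gives
\[
\frac{\mathrm d}{\mathrm dt}Q_t(f)\ge\frac\Gamma d\,\E_{Q_t}\Big[\frac{x_1(\ell-x_1)}\ell\,\frac{\partial f}{\partial x_1}\Big].
\]
The same holds for each coordinate. Averaging over them and applying~\eqref{eq:iso-fun}, we bound the derivative below by $\Gamma\,\E|f(x)-f(x')|/(2d^2)$. Integrate in $t$ and let $f$ tend to the indicator of $B$. Since $t\mapsto Q_t(B)$ is locally Lipschitz and $d+1\le2d$, the claim follows.
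\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order} under \textup{(B)}]
Let $M=\max\{n,m\}$, and let $U_1,\ldots,U_d$ be independent uniform variables with sum $T$. Put $c_j=\lfloor(M+j)U_j\rfloor$. Start with the $M$ units of the larger sample in a column, and insert the $d$ other units one at a time. If these are treated units, give the $j$-th one exactly $c_j$ of the existing units above it. If they are controls, give it exactly $c_j$ units below it. Each insertion is uniform, so the final arrangement has the null law.

The sorted ranks of the controls are increasing functions of $U$. Indeed, in the first case, a control with $i$ units above it has $i+\I\{c_j\le i\}$ after the insertion. This is increasing in $i$ and decreasing in $c_j$. In the second case, the same argument shows that the ranks of the treated units decrease, which is equivalent.

The sum $\sum_jc_j$ equals $W$ plus a count of pairs of inserted units, and this count lies in $[0,d(d-1)/2]$. Also, $MU_j-c_j\in[-j,1]$. Hence
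\[
|W/M-T|\le\beta:=d^2/M\le a^3/(200d^5).
\]

As in~\cite{bates}, the pooled order statistics are independent of the ranks. We can thus generate $X$ by drawing them separately, reading them at the ranks of the controls, and labeling the controls at random. Given the order statistics and the labeling, $\{X\in\cA\}$ is an increasing set $B$ of values of $U$. It suffices to compare its conditional probabilities $\nu_r=\P[U\in B\mid W\le u_r]$.

Put $y_r=u_r/M$, so that $\{T\le y_r-\beta\}\subseteq\{W\le u_r\}\subseteq\{T\le y_r+\beta\}$. The density of $T$ is at most one, and $F(u_r)\le ra<F(u_r+1)$. Therefore
\begin{equation}\label{eq:levels}
ra-3\beta\le\Psi_d(y_r-\beta)\le ra,\qquad \Psi_d(y_r+\beta)\le ra+2\beta .
\end{equation}
Here $u_r$ exists because $F(0)\le\beta\le a$. In particular, $F(u_1)>0$ and $F(u_2)>a$. Moreover, $\log\{\Psi_d(y_r+\beta)/\Psi_d(y_r-\beta)\}\le4\beta/a$.

Apply the two inclusions to $B$ and to its complement. Since $Q_t(B)$ is increasing in $t$, they give
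\[
\logit Q_{y_r-\beta}(B)-\frac{4\beta}a\le\logit\nu_r\le\logit Q_{y_r+\beta}(B)+\frac{4\beta}a ,
\]
where the values $\pm\infty$ are allowed. By~\eqref{eq:levels}, the interval $[y_r+\beta,y_{r+1}-\beta]$ has length at least $a/2$, and on it $t\ge a/2$ and $\Psi_d(t)\le2/3$. Proposition~\ref{prop:efron} shows that $\logit Q_t(B)$ grows by at least $a^2/(24d^5)$ across this interval. This exceeds $8\beta/a$, so $\nu_r\le\nu_{r+1}$.
\end{proof}

\subsection{FDR control}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
Write $L_k=\log\{(n+m_k)/a\}$. Condition on the groups other than $k$ and apply Theorem~\ref{thm:order}. This gives $\Delta_{k,r}\ge0$ under (B), and $\Delta_{k,r}\ge-\exp(-L_k^{5/4})$ under (A). In the latter case $L_k$ is large, so $K\exp(-L_k^{5/4})\le(nK)^{-100}$. Lemma~\ref{lem:bh} proves~\eqref{eq:general}. Case (i) follows because then $\pi_0\le1-1/K$.

It remains to treat (ii) and (iii) when all nulls are true. The FDR is then the probability of any rejection, which increases when treated observations are raised. We may therefore assume that all samples are uniform. We may also assume that $K\ge2$, and that some group fails (B), since otherwise $\FDR\le\alpha$ already.

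In case (ii), let group 1 be any group satisfying (A). In case (iii), let it be the smallest group. That group fails (B), since otherwise all groups would satisfy it, and so it satisfies (A). All unindexed quantities below refer to group 1. In both cases $L_k\ge L-1$ for all $k$, so the negative terms $\Delta_{k,r}$ total at most $K^2\exp\{-(L-1)^{5/4}\}$ in absolute value. Hence it suffices to find one $r$ with $\Delta_{1,r}\ge e^{-CL}$.

Let $Y=(Y^2,\ldots,Y^K)$, and let $\cA_Y=\{x:R_1(x,Y)\le r\}$. By~\eqref{eq:strict}, it suffices to find $r<K$ with $u_r<u_{r+1}$ and
\begin{equation}\label{eq:slack}
\E\big[\pi_w(\cA_Y)\{1-\pi_w(\cA_Y)\}\big]\ge e^{-CL},\qquad w=w(u_{r+1}).
\end{equation}

\emph{Case (ii).} Take $r=1$, and let $E=\{R_1=1\}$. Then $\P[E^c]\ge\P[p_2\le2a]>a$. On $E^c$, the step-up procedure with thresholds $2aj$, $j\le K-1$, makes a rejection among $p_2,\ldots,p_K$. Apply Lemma~\ref{lem:bh} to this procedure, using Theorem~\ref{thm:order} twice for each step. This gives $\P[E^c]\le2\alpha(1+o(1))\le3/4$.

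The event $E$ is increasing in the coordinates $(X,1-Y)$. Apply~\eqref{eq:iso-set} to the uniform law on these coordinates, with $\eta=1/n$. The shift raises the logits of $X$ by $\eta$ and lowers those of $Y$ by $\eta$. Since $E$ depends only on ranks, this has the same effect as raising the logits of $X$ alone by $2\eta$. The latter operation multiplies the density of $X$ by a factor in $[e^{-2},e^2]$. Thus, with $\theta=\P[E\mid Y]$,
\[
\frac{a}{4e^2n}\le\P[\sigma_\eta^{-1}E\setminus E]\le\E\min\{e^2\theta,1-\theta\}\le2e^2\,\E[\theta(1-\theta)].
\]
So two independent uniform control samples lie, respectively, inside and outside $\cA_Y$ with probability at least $ce^{-L}$. By~\eqref{eq:hoeffding}, this remains true after requiring $|s|\le4\sqrt L$ for both. On that set the density of $\pi_w$ is at least $e^{-CL}$, because $\rho\le1$ and $|w|\le C\sqrt L$. This proves~\eqref{eq:slack}.

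\emph{Case (iii).} Choose $r$ with $u_r<u_{r+1}=u_K$, which is possible since $u_1<u_2$. Let $\Psi$ be the distribution function of $s$, and let $s_*=\Psi^{-1}(\alpha)$, so that $|s_*|\le C\sqrt L$. By~\eqref{eq:density}, $\psi\ge e^{-C_1L}$ within distance one of $s_*$, for an absolute constant $C_1$.

Let $w_k$ and $\rho_k\ge\rho>1$ be the analogues of $w$ and $\rho$ for group $k$, and put $\delta=C_2\sqrt L/\rho\ge e^{-L}$. If $C_2$ is large enough, then~\eqref{eq:hoeffding} gives
\[
\P\big[\,|w_k(W_k)/\rho_k-s|>\delta\mid X\big]\le\epsilon:=e^{-(C_1+2)L}.
\]
Consequently $F_{n,m_k}(u)$ lies between $\Psi(y-\delta)-\epsilon$ and $\Psi(y+\delta)+\epsilon$, where $y=w_k(u)/\rho_k$. It is thus below $\alpha$ if $y\le s_*-2\delta$, and above $\alpha$ if $y\ge s_*+2\delta$.

For $k=1$, this shows that $|w/\rho-s_*|\le3\delta$. For $k\ge2$, it shows that the following hold given $X$, with probability at least $1-K\epsilon$: if $s\le s_*-3\delta$, then $R_1=K$; and if $s\ge s_*+3\delta$, then $R_1=1$. On the two intervals $s\in s_*\pm[3\delta,4\delta]$, both $|s|$ and $|z|$ are at most $C\sqrt L$. By~\eqref{eq:density}, each of them has $\pi_w$-probability at least $e^{-CL}$. Drawing one control sample from each interval proves~\eqref{eq:slack}.
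\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $N\ge Ca^{-4}$, then $L\le2\log N$ and $a^{-3}\le(N/C)^{3/4}$. If (A) fails, it follows that
\[
200\,d^7/a^3\le200\,(2\log N)^{7C_0}(N/C)^{3/4}\le N/2,
\]
provided the constant $C$ is large enough in terms of $C_0$. Hence (B) holds.
\end{proof}

\end{document}
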